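\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Abelian pseudo-reflection groups]{An elementary proof of Broer's theorem on abelian pseudo-reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\begin{abstract}
Broer proved that the invariant ring $k[V]^G$ of a finite abelian linear group, over any field, is a polynomial ring exactly when $G$ is generated by pseudo-reflections and $k[V]^G$ is a direct summand of $k[V]$. The necessity of these conditions is classical.

We give a short proof of their sufficiency that needs only linear algebra and the binomial theorem. It selects $\dim V$ invariants by their leading monomials and checks that they generate. No reduction to $p$-groups is made.
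\end{abstract}

\maketitle

\section*{Introduction}
Fix a field $k$, a $k$-vector space $V$ of dimension $n$ and a finite subgroup $G<\GL(V)$. We write $k[V]$ for the symmetric algebra of $V^*$ and $k[V]^G$ for its subalgebra of invariants. An element $\rho\in G$ is a {\em pseudo-reflection} when $\rho-1$ has rank one, and $G$ is a {\em pseudo-reflection group} when such elements generate it. One calls the action {\em coregular} when $k[V]^G$ is a polynomial ring on $n$ homogeneous generators. The action has the {\em direct summand property} when $k[V]$ admits a graded $k[V]^G$-linear surjection onto $k[V]^G$.

Every coregular action has the direct summand property, and by a theorem of Serre~\cite{Serre} its group is a pseudo-reflection group. Broer~\cite{Broer2005} conjectured the converse, which for $|G|$ invertible in $k$ is the theorem of Chevalley, Shephard and Todd. He proved it for irreducible representations in~\cite{BroerS} and for abelian groups in~\cite{BroerAb}. The subject of this note is a simpler proof of the abelian case.

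\begin{theorem}[Broer]
For a finite abelian group $G<\GL(V)$ the following are equivalent.

(a) The action is coregular.

(b) Pseudo-reflections generate $G$, and the action has the direct summand property.
\end{theorem}

Broer deduced from it the abelian case of a conjecture of Shank and Wehlau.

\begin{corollary}[Broer]
In characteristic $p>0$, a finite abelian $p$-group $G<\GL(V)$ acts coregularly exactly when the transfers $\sum_{\sigma\in G}\sigma(f)$, $f\in k[V]$, form a principal ideal of $k[V]^G$.
\end{corollary}

The proof in~\cite{BroerAb} writes $G$ as the product of a transvection group and a diagonalisable group, decomposes $V$ accordingly, and computes with the Dedekind different to carry the direct summand property over to the first factor. That factor is then handled by relative Hilbert ideals and a geometric result of Nakajima~\cite{Nakajima} on the image of $V^G$ in $V/G$. The second factor is handled by the Chevalley--Shephard--Todd theorem. Recently Chen~\cite[Theorem 1.3]{Chen} has proved the conjecture for all $p$-groups in characteristic $p$. He passes to a perfect field and argues by induction over rings $k[x_1^{p^{e_1}},\ldots,x_n^{p^{e_n}}]$, using traces and a result of Braun. To obtain the theorem above by that route one must still reduce to $p$-groups.

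We treat the whole group at once, over the given field. The diagonalisable pseudo-reflections are dealt with by the choice of a basis, so the direct summand property never has to pass to a subgroup. This removes the decomposition, the different and the appeal to Chevalley--Shephard--Todd. The geometry is replaced by the inspection of a single Taylor coefficient.

Several of the ideas are borrowed. From~\cite{BroerAb} we take the use of the equations of the reflecting hyperplanes, Nakajima's idea of translating by fixed vectors, and the final induction on degree, which goes back to Hilbert. Proposition~\ref{leading} is an explicit form of Nakajima's result, and is related to Hironaka's description of graded algebras stable under differential operators~\cite{Hironaka}. Taylor coefficients in one variable were used to produce invariants of $p$-power degree by Elmer and Sezer~\cite[Section 2]{ElmerSezer}, and were combined with leading monomials by Kummini and Mondal~\cite{KumminiMondal}.

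\section{Coordinates for abelian pseudo-reflection groups}
A pseudo-reflection $\rho$ also acts as a pseudo-reflection on $V^*$. If it has an eigenvalue other than $1$, it is diagonalisable over $k$ and is called a {\em homology}. Otherwise it is called a {\em transvection}.

\begin{proposition}\label{coordinates}
Let $G$ be an abelian pseudo-reflection group. There are a basis $x_1,\ldots,x_s,y_1,\ldots,y_r$ of $V^*$ and positive integers $m_1,\ldots,m_s$ with the following properties.

(i) The span $W$ of $x_1,\ldots,x_s$ is $G$-stable, and $G$ acts trivially on $V^*/W$.

(ii) $k[x_1^{m_1},\ldots,x_s^{m_s}]\subseteq k[V]^G\subseteq k[x_1^{m_1},\ldots,x_s^{m_s},y_1,\ldots,y_r]$.
\end{proposition}

\begin{proof}
(i) For every pseudo-reflection $\rho\in G$ the line $(\rho-1)V^*$ is $G$-stable, because $G$ commutes with $\rho$. Let $W$ be the sum of these lines, and choose a basis $x_1,\ldots,x_s$ of $W$ with each $x_i$ on one of them. The pseudo-reflections act trivially on $V^*/W$, hence so does $G$.

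(ii) The homologies in $G$ commute, so their common eigenvectors span $V^*$. The $x_i$ are such eigenvectors; complete them to a basis by further ones, $y_1,\ldots,y_r$. Each homology now multiplies one basis vector by a root of unity and fixes the others. Let $m_i$ be the least common multiple of the orders of the homologies that move $x_i$, with $m_i=1$ if there are none.

Then $x_i^{m_i}$ is fixed by all homologies. It is also fixed by all transvections in $G$, since $x_i$ is an eigenvector for them and their only eigenvalue is $1$. This gives the first inclusion. A homology that moves $x_i$ must fix every monomial of an invariant, so its order divides the exponent of $x_i$ in that monomial. This gives the second inclusion.
\end{proof}

\section{Leading monomials of invariants}
We keep the group and the coordinates of Proposition~\ref{coordinates}. For $f=f(x,y)\in k[V]$ put
$$\bar f:=f(0,y)\in k[y_1,\ldots,y_r].$$
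The monomials $y^a=y_1^{a_1}\cdots y_r^{a_r}$ are ordered lexicographically. In this section $p$ is the characteristic of $k$ if that is positive, and $p=1$ otherwise. So every positive integer can be written as $qc$, where $q$ is a power of $p$ (possibly $1$) and the integer $c$ is non-zero in $k$.

\begin{proposition}\label{leading}
There are homogeneous invariants $f_1,\ldots,f_r$ such that every homogeneous invariant $f$ satisfies $\bar f=\bar g$ for some $g\in k[f_1,\ldots,f_r]$, homogeneous of the same degree as $f$.
\end{proposition}

\begin{proof}
Let $t_1,\ldots,t_r$ be new variables, fixed by $G$. The substitution $f(x,y)\mapsto f(x,y+t)$ commutes with $G$, as one checks on the $x_i$ and $y_j$ using Proposition~\ref{coordinates}(i). So if $f$ is a homogeneous invariant, then so is the coefficient $\partial_bf$ of any monomial $t^b$ in $f(x,y+t)$. Clearly $\overline{\partial_bf}=\partial_b\bar f$.

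Suppose that $\bar f$ has leading monomial $y^a$ and that $a_j>0$. Write $a_j=qc$ as above, and let $b$ be obtained from $a$ by lowering the $j$-th entry by $q$. Then
$$(y+t)^a=(y_j^q+t_j^q)^c\prod_{i\neq j}(y_i+t_i)^{a_i},
\qquad\text{so}\qquad \partial_b(y^a)=c\,y_j^q\neq 0.$$
A smaller monomial $y^e<y^a$ is sent by $\partial_b$ either to $0$ or to a scalar multiple of $y^{e-b}<y^{a-b}=y_j^q$. Hence
\begin{equation}\tag{$*$}
\overline{\partial_bf}\ \text{ has leading monomial }\ y_j^q.
\end{equation}

For each $j$ choose a homogeneous invariant $f_j$ such that $\bar f_j$ has leading term $y_j^{q_j}$, with $q_j$ a power of $p$ that is as small as possible. Candidates exist by $(*)$, applied to $f=\prod_{\sigma\in G}\sigma(y_j)$, for which $\bar f=y_j^{|G|}$.

Now let $f$ be any homogeneous invariant with $\bar f\neq0$, and let $\lambda y^a$ be the leading term of $\bar f$. If $a_j=qc>0$, then $(*)$ gives $q_j\leq q$. Both are powers of $p$, so $q_j$ divides $a_j$. We may therefore subtract from $f$ the invariant $\lambda\prod_jf_j^{a_j/q_j}$, which has the same degree, and this cancels the leading term of $\bar f$. There are only finitely many monomials of a given degree, so after finitely many such subtractions we reach $\bar f=0$.
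\end{proof}

\section{Proofs of the theorem and the corollary}

\begin{proof}[Proof of the theorem]
(a)$\Rightarrow$(b). This implication is classical and holds for all finite groups; we quote it, as does~\cite{BroerAb}. Serre's theorem states that if $k[V]^G$ is a polynomial ring, then $k[V]$ is a graded free $k[V]^G$-module and $G$ is generated by pseudo-reflections; see~\cite{Serre} or \cite[Chapters 6 and 7]{Benson}. A homogeneous basis of $k[V]$ contains a non-zero constant, and the corresponding coordinate function is the required surjection.

(b)$\Rightarrow$(a). Let $\pi:k[V]\to k[V]^G$ be a graded $k[V]^G$-linear surjection. Then $\pi(1)$ is a non-zero constant, and after scaling $\pi$ is the identity on $k[V]^G$. With the notation of Propositions~\ref{coordinates} and~\ref{leading}, put
$$B:=k[x_1^{m_1},\ldots,x_s^{m_s},f_1,\ldots,f_r]\subseteq k[V]^G.$$
We show by induction on $d$ that $B$ contains every homogeneous invariant $f$ of degree $d$. The case $d=0$ is clear.

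By Proposition~\ref{leading} we may subtract an element of $B$ and assume that $\bar f=0$. Every monomial of $f$ is then divisible by some $x_i$, and so by $x_i^{m_i}$, according to Proposition~\ref{coordinates}(ii). Thus $f=\sum_i x_i^{m_i}h_i$, with $h_i\in k[V]$ homogeneous of degree $d-m_i$, and
$$f=\pi(f)=\sum_{i=1}^s x_i^{m_i}\pi(h_i).$$
The invariants $\pi(h_i)$ lie in $B$ by induction, so $f\in B$.

Therefore $k[V]^G=B$ is generated by $s+r=n$ homogeneous elements. They are algebraically independent: $k[V]$ is integral over $k[V]^G$, so the latter has transcendence degree $n$.
\end{proof}

The corollary is obtained in the same way as in~\cite{BroerAb}.

\begin{proof}[Proof of the corollary]
Two facts about a finite $p$-group in characteristic $p$ are proved in~\cite[Corollary 4 and Theorem 2]{Broer2005}. The transfers form a principal ideal exactly when the action has the direct summand property, and that property forces the group to be generated by pseudo-reflections. So the ideal of transfers is principal exactly when (b) holds, and the theorem applies.
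\end{proof}

\begin{example}
The $f_j$ need not be orbit products, as the following version of an example of Stong shows. Let $k=\F_{p^3}$ with $p$ prime, let $V^*$ have basis $x,y_1,y_2$, and let $G$ consist of the $p^3$ substitutions
$$x\mapsto x,\qquad y_1\mapsto y_1+cx,\qquad y_2\mapsto y_2+c^px\qquad(c\in k).$$
All of them except the identity are transvections, so $s=1$ and $m_1=1$. The polynomials
$$x,\qquad f_1=y_1^p-x^{p-1}y_2,\qquad f_2=y_2^{p^2}-x^{p^2-1}y_1$$
are invariant. They form a homogeneous system of parameters whose degrees have product $|G|$, and any such system of invariants generates $k[V]^G$ by~\cite[Theorem 3.9.4]{DerksenKemper}. Hence $q_1=p$ and $q_2=p^2$, whereas the orbits of $y_1$ and $y_2$ both have $p^3$ elements.
\end{example}

\begin{thebibliography}{99}

\bibitem{Benson}
D.~J. Benson, {\em Polynomial invariants of finite groups}, London Math. Soc. Lecture Note Ser. 190, Cambridge University Press, 1993.

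\bibitem{Broer2005}
A. Broer, {\em The direct summand property in modular invariant theory}, Transform. Groups {\bf 10} (2005), 5--27.

\bibitem{BroerAb}
A. Broer, {\em Invariant theory of abelian transvection groups}, Canad. Math. Bull. {\bf 53} (2010), 404--411; arXiv:0709.0712.

\bibitem{BroerS}
A. Broer, {\em On Chevalley--Shephard--Todd's theorem in positive characteristic}, arXiv:0709.0715.

\bibitem{Chen}
Y. Chen, {\em The Kemper--Malle conjecture and isolated linear quotient singularities}, arXiv:2610.29849.

\bibitem{DerksenKemper}
H. Derksen and G. Kemper, {\em Computational invariant theory}, second edition, Springer, 2015.

\bibitem{ElmerSezer}
J. Elmer and M. Sezer, {\em Locally finite derivations and modular coinvariants}, arXiv:1605.06363.

\bibitem{Hironaka}
H. Hironaka, {\em Additive groups associated with points of a projective space}, Ann. of Math. (2) {\bf 92} (1970), 327--334.

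\bibitem{KumminiMondal}
M. Kummini and M. Mondal, {\em On polynomial invariant rings in modular invariant theory}, arXiv:2210.05945.

\bibitem{Nakajima}
H. Nakajima, {\em Regular rings of invariants of unipotent groups}, J. Algebra {\bf 85} (1983), 253--286.

\bibitem{Serre}
J.-P. Serre, {\em Groupes finis d'automorphismes d'anneaux locaux r\'eguliers}, Colloque d'Alg\`ebre (Paris, 1967), Exp. 8, Secr\'etariat math\'ematique, Paris, 1968.

\end{thebibliography}

\end{document}
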